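# Local derivations and local automorphisms of nilpotent algebras: the exact range of dimension and class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(n,c)$ for which every complex nilpotent Leibniz algebra of dimension $n$ and class $c\ge2$ has a local derivation that is not a derivation. We solve the same problem for local automorphisms. For automorphisms the answer is $c\le4$ or $n\le c+2$. For derivations the answer is the same, apart from exactly one exceptional algebra in each even dimension $n\ge8$. We also extend the known existence theorem for nilpotent Lie algebras to a class of algebras defined by a condition on the associated graded algebra alone.

## 1. Introduction

Let $A$ be a vector space with a bilinear product $[\,,]$. A linear map $A\to A$ is a *local derivation* if at each vector it agrees with some derivation. *Local automorphisms* are defined in the same way. Such a map is *proper* if it is not a derivation, respectively not an automorphism.

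Put $A^1=A$ and $A^k=\sum_{i+j=k}[A^i,A^j]$. The algebra is *nilpotent of class $c$* if $A^{c+1}=0\ne A^c$. Its associated graded algebra is $\operatorname{gr}A=\bigoplus_j A^j/A^{j+1}$. It is a *(right) Leibniz algebra* if
$$[x,[y,z]]=[[x,y],z]-[[x,z],y],$$
that is, if every map $R_z:x\mapsto[x,z]$ is a derivation. In that case $(A^k)$ is the usual lower central series.

### Previous results

Ayupov and Kudaybergenov [2] gave examples of nilpotent Lie algebras with proper local derivations. Khudoyberdiyev and Jumaniyozov [6] constructed proper local maps of both kinds on nilpotent Lie algebras of class two or three, and on two-generated ones. The strongest results known to me are those of Atajonov, Khudoyberdiyev and Yusupov [1]. For finite-dimensional non-abelian nilpotent complex algebras they prove the following.

- Every Lie algebra has a proper local derivation and a proper local automorphism.
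- So does every Leibniz algebra of class at most four or of dimension at most seven.
- One Leibniz algebra, of dimension eight and class five, has neither.

They leave aside larger dimensions, and the relation between the equalities $\operatorname{LocDer}=\operatorname{Der}$ and $\operatorname{LocAut}=\operatorname{Aut}$.

### New results

The first theorem contains both the Lie theorem and the class-four theorem of [1]. It imposes no identity on $A$ itself.

**Theorem A.** *Let $A$ be a nilpotent algebra of class $c\ge2$, of any dimension, over any field $F$. Suppose that $G=\operatorname{gr}A$ is a Leibniz algebra and that*
$$[u,v]+[v,u]=0\qquad(u\in G_2,\ v\in G_j,\ j\ge3).\tag{S}$$

1. *If $c\ge3$, there is a proper local derivation $\Delta:A\to A^c$ such that $\mathrm{id}+\Delta$ is a proper local automorphism.*
2. *If $c=2$, then $A$ has a proper local derivation when $\operatorname{char}F\ne2$, and a proper local automorphism when $|F|\ge4$.*

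The main result replaces the bound "dimension at most seven" by the optimal bound in every class. The algebras $X_c$ are defined in Section 3.

**Theorem B.** *The following hold over $\mathbb C$.*

1. *Let $A$ be a nilpotent Leibniz algebra of class $c\ge2$, with $c\le4$ or $\dim A\le c+2$. Then $A$ has a proper local automorphism. It also has a proper local derivation, unless $c\ge6$ is even and $A\cong X_c$.*
2. *For even $c\ge6$, the Leibniz algebra $X_c$ has class $c$ and dimension $c+2$. It satisfies*
$$\operatorname{LocDer}(X_c)=\operatorname{Der}(X_c),\qquad \operatorname{LocAut}(X_c)/\operatorname{Aut}(X_c)\cong\mathbb Z/(c-2).$$
3. *For all $c\ge5$ and $n\ge c+3$, some nilpotent Leibniz algebra of dimension $n$ and class $c$ satisfies both $\operatorname{LocDer}=\operatorname{Der}$ and $\operatorname{LocAut}=\operatorname{Aut}$.*

**Corollary.** *Among complex nilpotent Leibniz algebras of dimension $n$ and class $c\ge2$:*

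- *one with $\operatorname{LocDer}=\operatorname{Der}$ exists if and only if $c\ge5$ and $n\ge2\lceil c/2\rceil+2$;*
- *one with $\operatorname{LocAut}=\operatorname{Aut}$ exists if and only if $c\ge5$ and $n\ge c+3$.*

In particular, the two equalities are not equivalent for nilpotent Leibniz algebras. Moreover, for even $c$ the algebra $X_c$ is a one-dimensional central extension of a Lie algebra. So the Lie theorem on local derivations already fails for such extensions.

The use of a projection onto $A^2$ in Lemma 2.1 comes from [6]. Lemma 2.2 refines the composition argument of [1]. Leibniz cocycles of the form $b(x,\theta y)$, used in Section 4, appear in [4]. The invariance of $\operatorname{LocDer}$ used in Section 5 is standard; see [3]. No classification of Leibniz algebras and no machine computation is used.

Throughout, we write $B(x,y)=[x,y]+[y,x]$. In a Leibniz algebra,
$$[x,B(y,z)]=0,\qquad [B(x,y),z]=B([x,z],y)+B(x,[y,z]).\tag{1}$$
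Also $R_{[y,z]}=R_zR_y-R_yR_z$. Hence a graded Leibniz algebra generated by $G_1$ satisfies $G_{j+1}=[G_j,G_1]$.

## 2. Proof of Theorem A

**Lemma 2.1.** *Let $A$ be any nilpotent algebra of class $c\ge3$. Suppose that $G=\operatorname{gr}A$ has a homogeneous derivation $\delta$ of degree $c-2$ with $\delta(G_2)\neq0$. Then the conclusion of Theorem A(1) holds.*

*Proof.* Write $A=V_1\oplus A^2$ and $A^2=V_2\oplus A^3$. Define $D$ on $V_1$ to be a lift $V_1\to A^{c-1}$ of $\delta|_{G_1}$. Define it on $V_2\cong G_2$ to be $\delta:G_2\to G_c=A^c$, and put $D(A^3)=0$.

For $x,y\in V_1$, the identity $D[x,y]=[Dx,y]+[x,Dy]$ is the derivation identity for $\delta$. If $x$ or $y$ lies in $A^2$, all three terms vanish. Thus $D$ is a derivation. Since $D^3=0$ and $[DA,DA]\subseteq A^{2c-2}=0$, the map $\mathrm{id}+D$ is an automorphism.

Let $\pi$ be the projection onto $A^2$ along $V_1$, and put $\Delta=D\pi$. Then $\Delta(A)\subseteq A^c$ and $\Delta^2=0$. On $A^2$, the maps $\Delta$ and $\mathrm{id}+\Delta$ agree with $D$ and $\mathrm{id}+D$.

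For $x\notin A^2$, choose a functional $f$ with $f(A^2)=0$ and $f(x)=1$, and put $D_x(y)=f(y)\Delta x$. Then $D_x$ is a derivation of square zero and $\mathrm{id}+D_x$ is an automorphism. They agree at $x$ with $\Delta$ and $\mathrm{id}+\Delta$.

Both local maps are proper, because $\Delta(A)$ annihilates $A$ on both sides while $\Delta(A^2)\ne0$. ∎

**Lemma 2.2.** *Under the hypotheses of Theorem A with $c\ge3$, such a derivation $\delta$ exists.*

*Proof.* Take the largest $r\in\{1,\dots,c-2\}$ for which
$$R_{a_k}\cdots R_{a_1}[G_2,G_r]\neq0,\qquad k=c-2-r,$$
for some $a_1,\dots,a_k\in G_1$. The value $r=1$ qualifies, since $G_c\ne0$. Choose $y\in G_r$ so that the maps $D_i=R_{a_i}\cdots R_{a_1}R_y$ satisfy $D_k(G_2)\ne0$. The map $D_k$ has degree $c-2$. We show that it is a derivation.

Put $\partial D(x,x')=D[x,x']-[Dx,x']-[x,Dx']$. By degree, it suffices to treat $x,x'\in G_1$. We have $\partial D_0=0$ and
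$$\partial(R_aD)(x,x')=R_a\,\partial D(x,x')+[Dx,R_ax']+[R_ax,Dx'].$$
Therefore
$$\partial D_k(x,x')\in\sum_{i=1}^{k}R_{a_k}\cdots R_{a_{i+1}}\bigl([G_{r+i},G_2]+[G_2,G_{r+i}]\bigr).$$
By (S), $[G_j,G_2]=[G_2,G_j]$ for all $j\ge2$. So every summand vanishes by the maximality of $r$. ∎

This proves Theorem A(1).

Now let $c=2$, and let $\pi$ be a projection onto $A^2$. If $\operatorname{char}F\ne2$, then $\pi$ agrees on $A^2$ with the derivation $\frac12(\mathrm{id}+\pi)$. If $|F|\ge4$, choose $\lambda$ with $\lambda^2\ne0,1$. Then $\mathrm{id}+(\lambda^2-1)\pi$ agrees on $A^2$ with the automorphism $\lambda(\mathrm{id}-\pi)+\lambda^2\pi$. Locality outside $A^2$ and properness follow as in Lemma 2.1. This proves Theorem A(2). ∎

The restrictions on $F$ are necessary. The two-dimensional algebra whose only nonzero basis product is $[x,x]=y$ has no proper local derivation in characteristic two. It has no proper local automorphism over $\mathbb F_2$ or $\mathbb F_3$.

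From now on, all algebras are finite-dimensional over $\mathbb C$.

## 3. The algebras $X_c$

Let $c\ge5$. Let $m$ be the largest odd integer smaller than $c$, and put $r=c-m\in\{1,2\}$. Set
$$X_c=\mathbb Ct\oplus E\oplus W,\qquad E=\langle e_1,\dots,e_{c-1}\rangle,\qquad W=\langle w_0,\dots,w_r\rangle.$$
With the convention $e_c=w_{r+1}=0$, define
$$[e_i,t]=-[t,e_i]=e_{i+1},\qquad [w_k,t]=w_{k+1},\qquad [t,w_k]=\kappa w_{k+1},$$
$$[e_i,e_j]=(-1)^i\,q(i,j)\,w_{i+j-m}\qquad(m\le i+j\le c).$$
All other products of basis vectors are zero. The constant $\kappa$ and the values $q(i,j)$ are as follows.

| | $\kappa$ | $i+j=m$ | $i+j=m+1$ | $i+j=m+2$ |
|---|---|---|---|---|
| $c$ even | $2-m$ | $1$ | $2-i$ | does not occur |
| $c$ odd | $0$ | $1$ | $(j-i+1)/2$ | $(2-i)(j-1)/2$ |

The algebra is generated by $t$ and $e_1$. It is bigraded by
$$\deg t=(1,0),\qquad \deg e_i=(i-1,1),\qquad \deg w_k=(m-2+k,2).$$
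We call the second component the *level*. The term $X_c^j$ is spanned by the basis vectors of total degree at least $j$. Hence $X_c$ has class $c$. Its dimension is $c+2$ for even $c$ and $c+3$ for odd $c$. In both cases $[e_2,e_{c-2}]=0$.

**Lemma 3.1.** *$X_c$ is a Leibniz algebra.*

*Proof.* Only triples of basis vectors of total level one or two need checking.

Suppose a triple consists of $t,t,u$, with $u$ in $E$ or $W$. Left multiplication by $t$ is $\varepsilon R_t$, where $\varepsilon=-1$ on $E$ and $\varepsilon=\kappa$ on $W$. The only nontrivial condition is $\varepsilon(1+\varepsilon)R_t^2u=0$. It holds because either $\varepsilon\in\{0,-1\}$ or $R_t^2u=0$.

For triples consisting of $t,e_i,e_j$, the conditions are
$$R_t[e_i,e_j]=[e_{i+1},e_j]+[e_i,e_{j+1}],\qquad [t,[e_i,e_j]]=[e_{j+1},e_i]-[e_{i+1},e_j].\tag{2}$$
They are trivial unless $m-1\le i+j\le c-1$. In that range, putting $q(i,j)=0$ for $i+j<m$, they become
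$$q(i,j)=q(i,j+1)-q(i+1,j),\qquad \kappa\, q(i,j)=q(i+1,j)-(-1)^{i+j}q(j+1,i).$$
For $i+j=m-1$, both read $0=1-1$. After clearing denominators, the other cases are these identities.

- For $c$ even and $i+j=m$: $\ 1=(2-i)-(1-i)$ and $2-m=(1-i)+(1-j)$.
- For $c$ odd and $i+j=m$: $\ 2=(j-i+2)-(j-i)$ and $0=(j-i)+(i-j)$.
- For $c$ odd and $i+j=m+1$: $\ j-i+1=(2-i)j-(1-i)(j-1)$ and $0=(1-i)(j-1)-(1-j)(i-1)$. ∎

For even $c$ we have $m\ge5$, and up to symmetry the nonzero values of $B$ on basis vectors are
$$B(t,w_0)=(3-m)w_1,\qquad B(e_i,e_{m+1-i})=(-1)^i(3-m)w_1.\tag{3}$$
In particular, $X_c/\mathbb Cw_1$ is then a Lie algebra.

## 4. Algebras of dimension at most $c+2$

In this section $A$ is a nilpotent Leibniz algebra of class $c\ge5$ with $\dim A\le c+2$. Put $G=\operatorname{gr}A$ and $d_j=\dim G_j$. Then
$$d_j\ge1\quad(1\le j\le c),\qquad \sum_{j=1}^c(d_j-1)\le2.\tag{4}$$
Let $I$ be the span of $B(G,G)$. By (1), it is a graded ideal with $[G,I]=0$, and $\mathfrak g=G/I$ is a Lie algebra. If $G_j=I_j$, then $G_i=I_i$ for all $i\ge j$.

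**Lemma 4.1.** *Let $k\ge3$. Let $f$ be a nonzero functional on $I_k$ that vanishes on $[I_{k-1},G_1]$, extended by zero to the other degrees. Then $b=f\circ B$ is an invariant symmetric form on $\mathfrak g$. The graded Lie algebra $\mathfrak q=\mathfrak g/\operatorname{rad}b$ satisfies:*

- *$\mathfrak q_j\ne0$ for $1\le j\le k-1$;*
- *$\dim\mathfrak q_1=\dim\mathfrak q_{k-1}\ge2$;*
- *if $k=2j+1$, then $\dim\mathfrak q_j\ge2$.*

*Proof.* The degree-$k$ part of $[I,G]$ is $[I_{k-1},G_1]$. So (1) shows that $b$ descends to $\mathfrak g$ and is invariant. It is nonzero, and it pairs $\mathfrak q_j$ perfectly with $\mathfrak q_{k-j}$.

Since $\mathfrak q_1$ generates $\mathfrak q$, it is nonzero. Hence $\mathfrak q_{k-1}$ and all intermediate components are nonzero. In particular $\mathfrak q_2\neq0$, which forces $\dim\mathfrak q_1\ge2$.

Suppose $k=2j+1$ and $\mathfrak q_j=\mathbb Cx$. Then $\mathfrak q_{j+1}=[x,\mathfrak q_1]$, while $b(x,[x,a])=b([x,x],a)=0$ for all $a$. This contradicts nondegeneracy. ∎

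**Proposition 4.2.** *Suppose $G$ does not satisfy* (S). *Then $c$ is even,*
$$(d_1,\dots,d_c)=(2,1,\dots,1,2,1),\qquad I=G_c,$$
*and $B:G_j\times G_{c-j}\to G_c$ is a perfect pairing for $1\le j<c$.*

*Proof.* Since (S) fails, $I$ is nonzero in some degree at least five. Also $\mathfrak g_2\ne0$, for otherwise $G_j=I_j$ for all $j\ge2$ and (S) holds. Hence $d_1\ge2$.

*Step 1: $I_2=0$.* Suppose $I_2\ne0$. By (4), $d_1=d_2=2$, $\dim I_2=1$, and $d_j=1$ for $j\ge3$. Thus $\dim\mathfrak g_j\le1$ for $j\ge2$, and Lemma 4.1 gives $I_k=[I_{k-1},G_1]$ for every $k\ge3$. It follows that $I_3\ne0$, so $G_j=I_j$ for $j\ge3$.

Let $x_j$ span $I_j$ for $2\le j\le c$. Write $[x_j,a]=h_j(a)x_{j+1}$ for $a\in G_1$, where $0\ne h_j\in G_1^*$ for $j<c$. Choose a basis $a_1,a_2$ of $G_1$ and put $p=[a_1,a_2]$. Then $G_2=\mathbb Cp+I_2$, and
$$[x_j,p]=\omega_jx_{j+2},\qquad \omega_j=(h_j\wedge h_{j+1})(a_1,a_2)\qquad(2\le j\le c-2).$$
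Since $[p,G_1]\subseteq I$, the operator $R_p$ commutes with $R_a$ for all $a\in G_1$. Therefore
$$\omega_jh_{j+2}=\omega_{j+1}h_j\qquad(2\le j\le c-3).$$
Wedging with $h_{j+1}$ gives $\omega_j\omega_{j+1}=-\omega_j\omega_{j+1}$. So one of the two scalars vanishes, and the displayed equation makes both vanish.

As $c\ge5$, all $\omega_j$ are zero. Hence $[G_j,G_2]=0=[G_2,G_j]$ for $j\ge3$, contrary to the failure of (S).

*Step 2: the first nonzero component of $I$.* Let $k=m+1\ge3$ be least with $I_k\ne0$. Lemma 4.1 and (4) give $d_1=d_m=2$, with all other $d_j$ equal to one. Consequently $I_k=G_k$, and $\mathfrak q_j=G_j$ for $j\le m$. Thus $B$ pairs $G_j$ perfectly with $G_{k-j}$.

If $k=2j+1$, then $d_j\ge2$. This forces $j=1$ and $m=2$, which is impossible because a two-generated Lie algebra has $\dim\mathfrak g_2\le1$. So $k$ is even.

*Step 3: $k=c$.* Suppose $k<c$, and let $w$ span $G_k=I_k$. Fix $y\in G_m$, and write $[a,y]=f_y(a)w$ for $a\in G_1$. Applying $R_y$ to $[a,a]=0$ gives $f_y(a)[w,a]=0$ for all $a\in G_1$. The linear map $a\mapsto[w,a]$ is nonzero, so $f_y=0$. Thus $[G_1,G_m]=0$.

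We claim that
$$[x,y]=jB(x,y)\qquad(x\in G_{k-j},\ y\in G_j,\ 1\le j\le m).$$
For $j=1$ this follows from $[G_1,G_m]=0$. For the inductive step, take $x\in G_{k-j-1}$, $y\in G_j$ and $a\in G_1$. Invariance of $B$ in degree $k$ gives
$$[x,[y,a]]=[[x,y],a]-[[x,a],y]=B([x,y],a)-jB([x,a],y)=(j+1)B(x,[y,a]).$$
The case $j=m$ now gives $B(G_1,G_m)=0$, contradicting Step 2. ∎

We next use Vergne's theorem [7] in the following form. *A complex graded Lie algebra generated in degree one, with component dimensions $(2,1,\dots,1)$ and of odd dimension $m$, has a homogeneous basis $t,e_1,\dots,e_{m-1}$ whose only nonzero brackets are $[e_i,t]=-[t,e_i]=e_{i+1}$ for $i\le m-2$.*

**Proposition 4.3.** *Either $A$ has both a proper local derivation and a proper local automorphism, or $c$ is even and $A\cong X_c$.*

*Proof.* By Theorem A, we may assume that $G$ is as in Proposition 4.2. Write $c=m+1$, so $m\ge5$ is odd. If $[G_2,G_{m-1}]\ne0$, Lemma 2.1 applies to $R_y$ for some $y\in G_{m-1}$. So we may assume
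$$[A^2,A^{m-1}]=0.\tag{5}$$
We first prove $A\cong X_c$ under the additional assumption $B(A,A)\subseteq A^c$.

*Step 1: a semisimple derivation.* Let $w$ span $A^c$. Then $L=A/A^c$ is a Lie algebra, and $B(x,y)=b(x,y)w$ for an invariant symmetric form $b$ on $L$. This form is nondegenerate by Proposition 4.2.

After choosing a linear splitting $A=L\oplus\mathbb Cw$, we can write
$$[x,y]_A=[x,y]_L+b(x,\theta y)w$$
with $\theta\in\operatorname{End}L$. The Leibniz identity and the invariance of $b$ show that $\theta$ is a derivation of $L$. The definition of $b$ shows that $\theta-\frac12\mathrm{id}$ is skew-adjoint.

The semisimple part $\theta_s$ has these two properties as well, and it commutes with $\theta$. Hence
$$b(\theta_sx,\theta y)+b(x,\theta\theta_sy)=b(x,\theta y).$$
So $\theta_s$ extends to a semisimple derivation $\Theta$ of $A$ with $\Theta w=w$.

*Step 2: its eigenvalues.* By (5) and the pairing of the lines $G_2$ and $G_{m-1}$, the eigenvalue of $\Theta$ on $G_{m-1}$ is $0$. Its eigenvalue on $G_2$ is therefore $1$.

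Apply Vergne's theorem to $G/(G_m+G_c)$. In that quotient, the centraliser of $G_2$ in $G_1$ is a $\Theta$-invariant line. Let $\beta$ be the eigenvalue on this line, and let $\alpha$ be the other eigenvalue on $G_1$. The eigenvalue on $G_j$ is then $\beta+(j-1)\alpha$ for $2\le j\le m-1$. Thus $\beta+\alpha=1$ and $\beta+(m-2)\alpha=0$.

Call the eigenvalues of $(m-3)\Theta$ *weights*. Using also the pairing of $G_1$ with $G_m$, we obtain:

| component | $G_1$ | $G_j$, $2\le j\le m-1$ | $G_m$ | $G_c$ |
|---|---|---|---|---|
| weights | $-1,\ m-2$ | $m-1-j$ | $-1,\ m-2$ | $m-3$ |

In particular, all weights of $A$ lie between $-1$ and $m-2$.

*Step 3: the multiplication table.* Choose generators $t,e_1$ of $A$ of weights $-1$ and $m-2$. The perfect pairing provides $z\in A^m$ of weight $m-2$ with $B(t,z)\ne0$. Adding a multiple of $z$ to $e_1$, we arrange that $B(t,e_1)=0$. Define
$$e_{j+1}=[e_j,t],\qquad w_0=[e_2,e_{m-2}],\qquad w_1=[w_0,t].$$
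The vector $e_j$ has weight $m-1-j$, and $w_0$ has weight $m-2$. The bounds on the weights give
$$[t,t]=e_{m+1}=[w_0,e_1]=[e_1,w_0]=0,\qquad [e_i,e_j]=0\quad(i+j<m).$$
For $j\ge2$, the vector $B(t,e_j)\in A^c$ has weight different from $m-3$, so it vanishes. Hence $[t,e_j]=-e_{j+1}$ for all $j$, and the identities (2) hold in $A$.

The first identity in (2) gives $[e_i,e_{m-i}]=(-1)^iw_0$. Together with $[e_2,e_{m-1}]=0$, which follows from (5), it then gives
$$[e_i,e_{m+1-i}]=(-1)^i(2-i)w_1.$$
The second identity gives $[t,w_0]=(2-m)w_1$. All remaining products of these vectors lie in $A^{c+1}=0$. Thus $A$ is a quotient of $X_c$. Their dimensions agree, so $A\cong X_c$.

*Step 4: removing the additional assumption.* The algebra $G$ satisfies that assumption, so $G\cong X_c$.

In $X_c$, the condition $[X_c,y]=0$ forces $y\in\mathbb Cw_1$. Indeed, $[t,y]=0$ gives $y\in\langle t,e_m,w_1\rangle$, and we have $[e_1,t]=e_2$ and $[e_1,e_m]=-w_1$.

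Passing to leading terms in $G$, we see that $[A,y]=0$ forces $y\in A^c$. By (1), $B(A,A)\subseteq A^c$. So Steps 1–3 apply to $A$. ∎

Theorem A and Proposition 4.3 prove Theorem B(1), except for the existence of a proper local automorphism of $X_c$ for even $c$. That is supplied in Section 6.

## 5. Local derivations of $X_c$

In Sections 5 and 6, $X=X_c$ with $c\ge5$ of either parity. Put
$$Z=X^c=\mathbb Cw_r,\qquad \mathfrak z=\operatorname{Hom}(X/X^2,Z)\subseteq\operatorname{Der}X.$$
Let $\tau(\lambda,\mu)$ be the automorphism that multiplies vectors of bidegree $(i,j)$ by $\lambda^i\mu^j$. These automorphisms form a torus $T$. Its Lie algebra $\mathfrak t$ is spanned by the derivations $h_1,h_2$ that multiply such vectors by $i$ and by $j$. Write $R_E=\{R_y:y\in E\}$.

**Lemma 5.1.** *We have $\operatorname{Der}X=\mathfrak t\oplus\mathfrak n$, where $\mathfrak n=\mathbb CR_t+R_E+\mathfrak z$.*

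*Proof.* The space $\operatorname{Der}X$ is bigraded, and a derivation $D$ is determined by $Dt$ and $De_1$. We treat each possible level of $D$. Note that $B(t,w)=(1+\kappa)R_tw$ for $w\in W$. So $B(t,w)=0$ implies $w\in Z$.

*Level $2$.* Here $De_1=0$ and $Dt\in W$. Applying $D$ to $[t,t]=0$ gives $Dt\in Z$, so $D\in\mathfrak z$.

*Level $1$.* After subtracting an element of $R_E$, we have $Dt=\alpha e_1$ and $De_1\in W$. Applying $D$ to $B(t,e_1)=0$ gives $De_1\in Z$. After subtracting an element of $\mathfrak z$, we have $De_1=0$.

Now $De_{i+1}=R_tDe_i+\alpha[e_i,e_1]$. Hence
$$0=D[e_{c-1},t]=\alpha\sum_{i=m-1}^{c-1}(-1)^iq(i,1)\,w_r.$$
The sum of the coefficients is $m-1$ for even $c$ and $m/2$ for odd $c$. Thus $\alpha=0$.

*Level $0$.* Let $D$ have bidegree $(k,0)$. If $k=0$, then $D\in\mathfrak t$. If $k=1$, then $D\in\mathbb CR_t$. The remaining possibilities are $2\le k\le c-2$. For these, $Dt=0$ and $De_i=\gamma e_{i+k}$ for some scalar $\gamma$.

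If $k=c-2$, applying $D$ to $[e_1,e_1]=0$ gives $\gamma B(e_1,e_{c-1})=0$. Here $B(e_1,e_{c-1})$ is $(m-3)w_1$ for even $c$ and $-\frac m2w_2$ for odd $c$. So $\gamma=0$.

If $k\le c-3$, put $j=c-k-2\ge1$. For even $c$, applying $D$ to $[e_2,e_j]=0$ gives $\gamma k=0$. For odd $c$, applying $D$ to $[e_1,e_j]=0$ gives
$$\gamma\bigl((-1)^{k+1}(j-k)-(j+k)\bigr)=0,$$
and the second factor is $-2k$ or $-2j$. Again $\gamma=0$.

*Level $-1$.* Here $Dt=0$ and $De_1=\alpha t$, so $De_2=0$. Applying $D$ to $[t,[e_2,e_1]]=0$ gives $\alpha e_4=0$. Thus $D=0$. ∎

The ideal $\mathfrak n$ consists of the derivations that raise total degree. So $U=\exp\mathfrak n$ is a unipotent group of automorphisms. The subspaces $Z$, $W$ and $E\oplus W$ are invariant under $\operatorname{Der}X$ and under $TU$.

Put $v=t+e_1$. We shall use three facts:
$$(\operatorname{Der}X)t\cap W=Z,\qquad (\operatorname{Der}X)e_2\cap Z=0,\tag{6}$$
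$$\{D\in\operatorname{Der}X:Dv\in W\}=\mathbb CR_v+\mathfrak z.\tag{7}$$
For (6), Lemma 5.1 gives $(\operatorname{Der}X)t=\mathbb Ct+[t,E]+Z$ and $(\operatorname{Der}X)e_2=\langle e_2,e_3\rangle+[e_2,E]$, and we have $[e_2,e_{c-2}]=0$.

For (7), write $D=h+\alpha R_t+R_y+\zeta$ with $h\in\mathfrak t$, $y\in E$ and $\zeta\in\mathfrak z$. Then $Dv\in W$ means that $h=0$ and $y\in\alpha e_1+\mathbb Ce_{c-1}$. Moreover $R_{e_{c-1}}\in\mathfrak z$.

Note also that $R_vv=0$, and that $R_v=R_t$ on $W$.

**Proposition 5.2.** *For every $c\ge5$, $\operatorname{LocDer}X_c=\operatorname{Der}X_c$.*

*Proof.* The vector space $\operatorname{LocDer}X$ is stable under conjugation by automorphisms. It is therefore bigraded, and stable under commutators with derivations. Its elements preserve $W$, $E\oplus W$ and every $X^j$. So it suffices to treat a local derivation $\Delta$ of level $2$, $1$ or $0$.

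*Level $2$.* By (6), $\Delta t\in Z$. So $\Delta\in\mathfrak z$.

*Level $1$.* We have $\Delta W=0$ and $\Delta t\in[t,E]$. After subtracting an element of $R_E$, we may assume $\Delta t=0$. We show that then $\Delta\in\mathfrak z$.

For $y\in E$, put $x=\exp(R_y)t\in t+[t,y]+W$. Transporting (6) by $\exp R_y$ gives
$$\Delta[t,y]=\Delta x\in(\operatorname{Der}X)x\cap W=Z.$$
Thus $\Delta e_i\in Z$ for $i\ge2$. By (7), also $\Delta e_1=\Delta v\in Z$.

Transporting the second equality in (6) by $\exp(\sigma R_t)$ now gives $\Delta(\exp(\sigma R_t)e_2)=0$ for all $\sigma\in\mathbb C$. Hence $\Delta e_i=0$ for $i\ge2$, and $\Delta\in\mathfrak z$.

*Level $0$.* Let $\Delta$ have bidegree $(k,0)$ with $k\ge0$. Since $\Delta$ is homogeneous, its restriction to $E$ is determined by its value at
$$x=\exp(R_t)e_1=\sum_i\frac{e_i}{(i-1)!}.$$
From $(\operatorname{Der}X)e_1\subseteq\langle e_1,e_2\rangle+W$ we obtain $\Delta x\in\langle x,R_tx\rangle$.

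If $k\ge2$, the coefficients of $e_1$ and $e_2$ force $\Delta x=0$. If $k=1$, then $\Delta x\in\mathbb CR_tx$. For $k=0$, note that $x=h_2x$ and $R_tx=h_1x$. So in every case we can subtract a derivation of the same bidegree to arrange
$$\Delta E=0,\qquad \Delta t=at\quad\text{for some }a\in\mathbb C.$$

For $y\in E$, the map $\Delta R_y-R_y\Delta+aR_y$ is a local derivation of level one that kills $t$. By the previous case it lies in $\mathfrak z$. Evaluating it at $e_i$ with $i\ge2$ gives $\Delta[e_i,y]=-a[e_i,y]$. These products span $W$: use $[e_2,e_{m-2}]$, $[e_m,e_1]$ and, for odd $c$, $[e_3,e_{m-1}]$. Hence $\Delta=-a\,\mathrm{id}$ on $W$.

Finally, let $D$ be a derivation that agrees with $\Delta$ at $v+w_0$. Then
$$(D-ah_1)(v+w_0)=-a(m-1)w_0.$$
By (7), $D-ah_1\in\mathbb CR_v+\mathfrak z$. So the left side lies in $\mathbb Cw_1+Z$. This forces $a=0$, and hence $\Delta=0$. ∎

## 6. Local automorphisms of $X_c$

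For $\rho\in\mathbb C^*$, define a linear map $\Phi_\rho$ by
$$\Phi_\rho t=\rho t,\qquad \Phi_\rho|_E=\mathrm{id},\qquad \Phi_\rho|_W=\rho^{-1}\mathrm{id}.$$
Since $[e_1,t]=e_2$, it is an automorphism only when $\rho=1$.

In finite dimension, the local automorphisms are exactly the invertible linear maps that preserve each orbit of the automorphism group. They therefore form a group.

**Proposition 6.1.** *We have $\operatorname{Aut}X=TU$. Every local automorphism lies in $(\operatorname{Aut}X)\Phi_\rho$ for some $\rho$ with $\rho^{m-1}=1$. If $c$ is odd, then $\operatorname{LocAut}X=\operatorname{Aut}X$.*

*Proof.* Let $\Phi$ be a local automorphism and let $D$ be a derivation. For each $x$, the curve $\sigma\mapsto\Phi(\exp(\sigma D)x)$ lies in the orbit of $x$. That orbit is a smooth variety whose tangent space at $\Phi x$ is $(\operatorname{Der}X)\Phi x$. Differentiating shows that $\Phi D\Phi^{-1}$ is a local derivation. By Proposition 5.2, $\Phi$ normalises $\operatorname{Der}X$.

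The Lie algebra $\operatorname{Der}X$ is solvable. All weights of $\mathfrak t$ on $\mathfrak n$ are nonzero, so $\mathfrak t$ is a Cartan subalgebra. Cartan subalgebras of a complex solvable Lie algebra are conjugate under inner automorphisms [5, §16.2]; here this means that they are conjugate under $U$. After multiplying $\Phi$ by an element of $U$, we may therefore assume that it normalises $\mathfrak t$. It then permutes the weight spaces of $\mathfrak t$ in $X$, which are the coordinate lines.

Suppose first that $\Phi$ is an automorphism. It preserves $X^2$, so it permutes $\mathbb Ct$ and $\mathbb Ce_1$. It cannot interchange them, since $R_t^3\ne0=R_{e_1}^3$. Thus $\Phi\in T$, which proves $\operatorname{Aut}X=TU$.

The group $TU$ is triangular in the ordered basis $t,e_1,\dots,e_{c-1},w_0,\dots,w_r$. Hence every local automorphism is triangular. In the general case, our $\Phi$ is therefore diagonal.

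Conjugation by $\Phi$ consequently preserves the components of $\operatorname{Der}X$ of bidegrees $(1,0)$ and $(0,1)$. These are $\mathbb CR_t$ and $\mathbb CR_{e_1}$. Multiply $\Phi$ by an element of $T$ so that it fixes $e_1$ and $e_2$. Then it commutes with $R_t$. So it is the identity on $E$ and a scalar $\nu$ on $W$. Write $\Phi t=\rho t$.

The operator $R_{e_1}$ sends $t$ to $-e_2$ and $e_{m-1}$ to $w_0$. Its conjugate $\Phi R_{e_1}\Phi^{-1}$ sends them to $-\rho^{-1}e_2$ and $\nu w_0$. Thus $\nu=\rho^{-1}$, and $\Phi=\Phi_\rho$.

Now let $0\le k<r$. An automorphism that agrees with $\Phi_\rho$ at $v+w_k$ must have the form $\tau(\rho,1)u$ with $u\in U$. Then
$$u(v+w_k)=v+\rho^{-(m-1+k)}w_k.$$
Since $u$ fixes $v$ modulo $W$, (7) gives $\log u\in\mathbb CR_v+\mathfrak z$. Hence the coefficient of $w_k$ on the left is $1$. Therefore $\rho^{m-1+k}=1$.

Taking $k=0$ gives $\rho^{m-1}=1$. For odd $c$ we may also take $k=1$, and so $\rho=1$. ∎

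**Proposition 6.2.** *If $c$ is even and $\rho^{m-1}=1$, then $\Phi_\rho$ is a local automorphism that normalises $\operatorname{Aut}X$.*

*Proof.* The map $\Phi_\rho$ commutes with $T$ and with $R_t$, and it normalises $\mathfrak z$. It conjugates $R_y$ to $\rho^{-1}R_y$ for $y\in E$. So it normalises $TU$, and it suffices to check locality at one point of each orbit. Write $x=at+u+w$ with $u\in E$ and $w\in W$.

Suppose $a\ne0$. Using $\exp R_E$ and $\exp\mathfrak z$, we can move $x$ to the form $at+be_1+\gamma w_0$. On this vector $\Phi_\rho$ agrees with $\tau(\rho,1)$, because $\rho^{m-2}=\rho^{-1}$.

Suppose $a=0$. If $u=0$, use $\tau(1,\mu)$ with $\mu^2=\rho^{-1}$. Otherwise note that $\exp(R_y)x=x+[u,y]$ for $y\in E$. So we are done if $[u,E]=W$. Let $e_j$ be the first basis vector that occurs in $u$.

- Let $j\ne2,m$. Then $[u,e_{m+1-j}]$ is a nonzero multiple of $w_1$, and $[u,e_{m-j}]$ has nonzero $w_0$-coefficient. So $[u,E]=W$.
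- Let $j=m$. Then $w_1\in[u,E]$, so we can move $x$ into $\langle e_m,w_0\rangle$.
- Let $j=2$. Apply some $\exp(\sigma R_t)$ to remove the $e_3$-term of $u$. The product $[u,e_{m-2}]$ has nonzero $w_0$-coefficient. If $u\notin\mathbb Ce_2$, let $e_k$, with $k\ge4$, be its next term. Then $[u,e_{m+1-k}]$ is a nonzero multiple of $w_1$, so $[u,E]=W$. If $u\in\mathbb Ce_2$, we can move $x$ into $\langle e_2,w_1\rangle$.

It remains to treat the two planes $\langle e_m,w_0\rangle$ and $\langle e_2,w_1\rangle$. The bidegrees of $e_m,w_0$ have determinant $m$, and those of $e_2,w_1$ have determinant $3-m$. Both determinants are nonzero. So $T$ induces every invertible diagonal map on each plane, including the restriction of $\Phi_\rho$. ∎

For even $c$ we have $m-1=c-2$. Propositions 5.2, 6.1 and 6.2 therefore prove Theorem B(2). They also complete the proof of Theorem B(1).

## 7. All dimensions $n\ge c+3$

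For odd $c\ge5$, the algebra $X_c$ has dimension $c+3$ and satisfies both equalities. For even $c$ we use a central extension of $X_c$.

Let $c=m+1\ge6$ be even. Define $Y=Y_c=X_c\oplus\mathbb Cs$, with $s$ central, by changing only the following products:
$$[e_m,t]=-[t,e_m]=s,\qquad [e_1,e_1]=s.$$
Without the last product, the proof of Lemma 3.1 applies unchanged with $e_c=s$. Adding the last product changes no triple product, because $s$ is central and $e_1$ occurs in the value of no product. So $Y$ is a Leibniz algebra. It has class $c$ and dimension $c+3$, and $Y/\mathbb Cs=X_c$.

**Proposition 7.1.** *We have $\operatorname{LocDer}Y=\operatorname{Der}Y$ and $\operatorname{LocAut}Y=\operatorname{Aut}Y$.*

*Proof.* *Step 1: the line $\mathbb Cs$ is invariant.* By (3), on $Y$ we have
$$B(x,y)=b(x,y)\,w_1+2e_1^*(x)e_1^*(y)\,s,$$
where $b$ has rank $m+2$ and $e_1^*$ is the coordinate functional. For $f\in Y^*$, the form $f\circ B$ therefore has rank one exactly when $f(w_1)=0\ne f(s)$. Its radical is then $P=\mathbb Ct+Y^2$. Hence $P$ is invariant under $\operatorname{Aut}Y$. So is the subspace
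$$[\cdots[[Y,P],P],\dots,P]=R_t^mY=\mathbb Cs,$$
where $P$ occurs $m$ times. Thus $\mathbb Cs$ is also invariant under $\operatorname{Der}Y$, the Lie algebra of $\operatorname{Aut}Y$.

*Step 2: the automorphisms.* The group $U$ is generated by exponentials of right multiplications and of elements of $\mathfrak z$. All of these lift to $Y$. Since $s=[e_1,e_1]=R_t^me_1$, the map $\tau(\lambda,\mu)$ lifts exactly when $\mu=\lambda^m$. Let $T'$ denote this subtorus.

The image of $\operatorname{Aut}Y$ in $\operatorname{Aut}X_c$ is thus $T'U$. The kernel consists of the maps $\mathrm{id}+f(\cdot)s$ with $f(Y^2)=0$. Correspondingly, the image of $\operatorname{Der}Y$ is $\operatorname{Lie}(T')\oplus\mathfrak n$.

It follows that $\operatorname{Aut}Y$ preserves $W$ and acts on $Y^2/W$ through $T'\exp(\mathbb CR_t)$. Let $\Omega$ be the orbit of $e_2$. Inspecting the coefficients of $e_2$ and $e_3$ gives
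$$\Omega\cap(e_2+\mathbb Cs)=\{e_2\},\qquad (\operatorname{Der}Y)e_2\cap\mathbb Cs=0.$$
The same statements hold at every point of $\Omega$.

The span of $\Omega$ contains $e_2$ and is stable under right multiplications, so it equals $Y^2$. Consequently, if $f(\cdot)s$ is a local derivation, or if $\mathrm{id}+f(\cdot)s$ is a local automorphism, then $f(Y^2)=0$. The map is then a derivation, respectively an automorphism.

It now suffices to show that the map induced on $X_c$ by a local derivation of $Y$ lies in $\operatorname{Lie}(T')\oplus\mathfrak n$, and that the map induced by a local automorphism lies in $T'U$.

*Step 3: local derivations.* A local derivation of $Y$ induces a local derivation of $X_c$. By Proposition 5.2, the induced map is a derivation. Its value at $t+e_1$ modulo $X_c^2$ shows that its $\mathfrak t$-component lies in $\operatorname{Lie}(T')$.

*Step 4: local automorphisms.* A local automorphism of $Y$ induces a map $\Psi$ on $X_c$ that agrees at each vector with an element of $T'U$. By Proposition 6.1, after composing with an element of $U$ we have
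$$\Psi=\tau(\lambda,\mu)\Phi_\rho,\qquad \rho^{m-1}=1.$$
Evaluation at $t+e_1$ gives $\mu=(\lambda\rho)^m$.

Next take $x=e_1+e_3+e_4$, and write $\Psi x=\tau'ux$ with $\tau'\in T'$ and $u\in U$. On $(E\oplus W)/W$, the map $u$ acts as $\exp(\sigma R_t)$ for some $\sigma$. The coefficient of $e_2$ gives $\sigma=0$. The coefficients of $e_1,e_3,e_4$ then give $\tau'=\tau(\lambda,\mu)$, so $\mu=\lambda^m$.

Hence $\rho^m=1=\rho^{m-1}$. So $\rho=1$ and $\Psi\in T'$. ∎

**Lemma 7.2.** *Suppose that the two-sided centre $Z(A)$ is contained in $A^2$, and let $K$ be an algebra with zero product. Each of the equalities $\operatorname{LocDer}=\operatorname{Der}$ and $\operatorname{LocAut}=\operatorname{Aut}$ passes from $A$ to $A\oplus K$.*

*Proof.* For a linear map $\varphi$ of $A\oplus K$, let $\varphi_A$ be its block $A\to A$. Derivations and automorphisms preserve the derived algebra and the centre. So they satisfy
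$$\varphi(A^2)\subseteq A^2,\qquad \varphi(K)\subseteq Z(A)\oplus K,\tag{8}$$
and hence so do local derivations and local automorphisms.

If $\varphi$ is a derivation, then $\varphi_A$ is a derivation of $A$. If $\varphi$ is an automorphism, then $\varphi_A$ is an algebra endomorphism that is injective on $A^2$. Its kernel is an ideal meeting $A^2$ trivially. That ideal is central, and so it is zero. Thus $\varphi_A$ is an automorphism.

For a local map $\varphi$, the block $\varphi_A$ is therefore a local map of $A$. By hypothesis it is a derivation, respectively an automorphism. Together with (8), this shows that $\varphi$ satisfies the derivation identity, respectively preserves products. ∎

The centres of $X_c$ and $Y_c$ lie in their derived algebras, as one sees by multiplying by $t$ and $e_1$. For $n\ge c+3$, take
$$X_c\oplus\mathbb C^{\,n-c-3}\quad(c\ge5\text{ odd}),\qquad Y_c\oplus\mathbb C^{\,n-c-3}\quad(c\ge6\text{ even}).$$
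These algebras have dimension $n$ and class $c$. They satisfy both equalities by Propositions 5.2, 6.1 and 7.1 and Lemma 7.2. This proves Theorem B(3). The Corollary follows from the three parts of Theorem B. ∎
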